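\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\newtheorem{MainTheorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\glob}{glob}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}

\title[Area measures via support functions]{Moment maps and convolution of dual area measures via support functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{53C65, 52A22}
\keywords{Area measure, support function, first variation, kinematic formula}

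\begin{abstract}
We give short proofs of Bernig's theorems on smooth area measures. On a smooth convex body, such a measure has a density which is a polynomial in the Hessian of the support function. Differentiating this density once yields the kernel of the centroid map and the injectivity of the higher moment maps.

Independently, we identify the convolution of dual area measures with convolution on the additive group of symmetric matrices. Its relation to the local additive kinematic formulas is then a change of variables, and the hermitian formulas follow from a sign symmetry.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General background}

Let $V$ be an oriented euclidean space of dimension $n \geq 2$ with unit sphere $S$. A translation invariant $(n-1)$-form $\omega$ on $SV=V \times S$ can be integrated over parts of the normal cycle of a convex body $K$. The resulting functional
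\begin{displaymath}
\Phi(K,U)=\int_{\nc(K) \cap (V \times U)} \omega, \qquad U \subset S \text{ Borel},
\end{displaymath}
is called a {\it smooth area measure}. It has degree $k$ if $\omega$ has bidegree $(k,n-k-1)$, and we write $\Area=\bigoplus_{k=0}^{n-1}\Area_k$ for the space of these functionals. The valuations $\glob\Phi:=\Phi(\cdot,S)$ with $\Phi \in \Area_k$ form the space $\Val_k^{sm}$, and $\Val_n^{sm}:=\R\vol$.

Two further maps connect area measures with valuations. The {\it moment maps} are given by
\begin{displaymath}
M^r\Phi(K):=\int_S y^r \,\ed\Phi(K,y) \in \Sym^rV,
\end{displaymath}
and $M^1$ is the {\it centroid map}. The {\it first variation} $\delta:\Val^{sm}_{k+1} \to \Area_k$ of \cite[Proposition 2.2]{wannerer_module} is characterized, in terms of support functions, by
\begin{equation} \label{eq_delta}
\left.\frac{d}{dt}\right|_{t=0} \phi(K+tK')=\int_S h_{K'} \,\ed(\delta\phi)(K).
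\end{equation}

By a {\it transitive group} we mean a closed connected subgroup $G \subset \mathrm{SO}(V)$ acting transitively on $S$. All Haar measures will have mass one. Extending Schneider's formula for $\mathrm{SO}(V)$ \cite{schneider75}, Wannerer \cite{wannerer_area} showed that the space $\Area^G$ of invariant area measures carries an operator $A:\Area^G \to \Area^G \otimes \Area^G$ with
\begin{equation} \label{eq_A}
A(\Phi)(K,U;K',U')=\int_G \Phi(K+gK',U \cap gU') \,\ed g.
\end{equation}
For $U=U'=S$ this reduces to the global additive kinematic operator $a$ on invariant valuations, that is, $(\glob \otimes \glob) \circ A=a \circ \glob$.

Bernig \cite{bernig} determined the kernels of the moment maps, generalizing results of Wannerer in the unitary case, and used this to express $A^*$ by a convolution which does not depend on $G$. His argument constructs left inverses of the moment maps from the Rumin operator on tensor-valued forms and from a translation invariant version of Rumin cohomology. It then passes through the convolution, Poincar\'e duality and kinematic formulas for tensor valuations \cite{bernig_hug,wannerer_area}.

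Abardia-Ev\'equoz and Bernig \cite{abardia_bernig} extended the convolution theorem to flag area measures. They use all moment maps at once, so that no single one has to be injective, but their proof still rests on the theory of tensor valuations. Knoerr \cite{knoerr_area} extended the theorem on moment maps to continuous area measures, quoting the smooth case from \cite{bernig}.

\subsection{Results of the present paper}

We prove the three main theorems of \cite{bernig} without this machinery. The statements are Bernig's, and our contribution lies in the proofs.

\begin{MainTheorem} \label{thm_moments}
\begin{enumerate}
\item For $0 \leq k \leq n-1$, the kernel of $M^1$ on $\Area_k$ is $\delta(\Val^{sm}_{k+1})$.
\item For $1 \leq k \leq n-1$ and $r \geq 2$, the map $M^r$ is injective on $\Area_k$.
\end{enumerate}
\end{MainTheorem}

Both parts have the same source. The derivative of $\Phi(K)$ with respect to $h_K$ is a scalar second order operator $T$ on the sphere. If $M^r\Phi=0$, then the adjoint $T^*$ kills the homogeneous polynomials of degree $r$. For $r=1$ this forces $T^*=T$, and for $r \geq 2$ it forces $T=0$.

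To state the second theorem, let $\alpha=\sum_i y_i \ed x_i$ be the contact form of $SV$, in orthonormal coordinates $(x,y) \in V \times S$. Let $\mathcal J$ be the space of translation invariant $n$-forms $\tau$ with $\alpha \wedge \tau=\ed\alpha \wedge \tau=0$. We write $\sigma$ and $\vol$ for the volume forms of $S$ and $V$. Each $\tau \in \mathcal J$ defines a functional $L$ on $\Area$ by
\begin{displaymath}
\langle L,\Phi\rangle:=\int_S f\sigma, \qquad \text{where $\omega$ induces $\Phi$ and } \omega \wedge \tau=f\,\sigma \wedge \vol.
\end{displaymath}
The form $\tau$ is determined by $L$. These functionals are the {\it smooth dual area measures}, and their space is denoted by $\Area^{*,sm}$. Restriction gives a map $q_G:\Area^{*,sm} \to \Area^{G*}$. As in \cite{bernig,bernig_fu06}, we put
\begin{displaymath}
*_1(\rho_1 \wedge \rho_2):=(-1)^{\binom{n-k}{2}} (*\rho_1) \wedge \rho_2, \qquad \rho_1 \in \Lambda^kV^*,\ \rho_2 \in \Omega^*(S),
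\end{displaymath}
where $*\rho_1$ is the Hodge dual, and
\begin{equation} \label{eq_conv}
\tau_1 * \tau_2:=*_1^{-1}(*_1\tau_1 \wedge *_1\tau_2).
\end{equation}

\begin{MainTheorem} \label{thm_convolution}
Formula \eqref{eq_conv} defines a commutative, associative and $\mathrm O(V)$-equivariant product on $\Area^{*,sm}$. For each transitive group $G$, the map $q_G$ sends the $G$-invariant elements bijectively onto $\Area^{G*}$, and
\begin{equation} \label{eq_main}
q_G(L_1 * L_2)=A^*(q_GL_1 \otimes q_GL_2)
\end{equation}
whenever at least one of $L_1,L_2$ is $G$-invariant.
\end{MainTheorem}

In \cite[Theorem 2]{bernig}, equation \eqref{eq_main} is displayed as a commutative diagram with no invariance hypothesis, and it is proved and applied for two invariant factors. The hypothesis cannot be dropped, see Remark \ref{rem_invariance}. Theorem \ref{thm_convolution} contains the case of two invariant factors and determines $A$ completely.

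Our proof does not use Theorem \ref{thm_moments}. It consists of an identity in exterior algebra and a substitution in a Haar integral.

Finally, let $V=\C^n$. Then $\Area^{\U(n)}=B \oplus \Gamma$, there is a complex structure $J$ exchanging the two summands, and $\glob|_\Gamma$ has a left inverse $l_\Gamma$. The definitions are recalled in Section \ref{sec_hermitian}.

\begin{MainTheorem} \label{thm_hermitian}
For $G=\U(n)$ we have
\begin{align*}
A&=(l_\Gamma \otimes l_\Gamma) \circ a \circ \glob && \text{on } \Gamma,\\
A&=-(J \otimes \id+\id \otimes J) \circ A \circ J && \text{on } B.
\end{align*}
\end{MainTheorem}

Several ingredients have precedents. Deducing self-adjointness of a linearization from symmetries and conservation laws is an idea from the inverse problem of the calculus of variations, due to Takens \cite{takens}, see also \cite{anderson_pohjanpelto}. The potential that we attach to a self-adjoint linearization is the classical one \cite[Section 5.4]{olver}. Descriptions of measure-valued valuations by minors appear in \cite{abardia_bernig,knoerr_ma}. Proposition \ref{prop_kinematic} is essentially dual to the description of $\Area^{G*}$ by invariants of the stabilizer in \cite[Theorem 3]{abardia_bernig}; here it is proved directly and precedes the convolution theorem. Lemma \ref{lemma_exp} is a pointwise version of the rule $\vol(\cdot+K)*\vol(\cdot+K')=\vol(\cdot+K+K')$ of Bernig and Fu \cite{bernig_fu06}.

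\subsubsection*{Plan of the paper}

Section \ref{sec_densities} describes area measures by their densities. The two parts of Theorem \ref{thm_moments} are proved in Sections \ref{sec_centroid} and \ref{sec_higher}, Theorem \ref{thm_convolution} in Section \ref{sec_dual}, and Theorem \ref{thm_hermitian} in Section \ref{sec_hermitian}. Besides the results needed to state the theorems, we use only basic properties of support functions and normal cycles, two facts of symplectic linear algebra, and the de Rham cohomology of the sphere.

\section{Smooth area measures and their densities}
\label{sec_densities}

The two lemmas of this section amount to the translation invariant case of the kernel theorem of Bernig and Br\"ocker \cite{bernig_broecker}, which \cite{bernig} uses as well. We include proofs for completeness.

We write $\Omega^{k,l}$ for the translation invariant forms of bidegree $(k,l)$ on $SV$, and $\equiv$ for equality modulo multiples of $\alpha$. On $E_y:=\ker\alpha=y^\perp \oplus y^\perp$, the form $\ed\alpha$ is symplectic. With $m:=n-1$, the following holds.
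\begin{enumerate}
\item[(L1)] Multiplication by $(\ed\alpha)^j$ is a bijection $\Lambda^{m-j}E_y^* \to \Lambda^{m+j}E_y^*$.
\item[(L2)] An $m$-form on $E_y$ vanishes on all Lagrangian subspaces if and only if it is a multiple of $\ed\alpha$.
\end{enumerate}
For (L1), see \cite[Proposition 1.2.30]{huybrechts}. Statement (L2) holds because the annihilator in $\Lambda^mE_y$ of the multiples of $\ed\alpha$ is irreducible under the symplectic group \cite[Theorem 17.5]{fulton_harris}, and hence is spanned by the $m$-vectors of Lagrangian subspaces.

Let $\Sym_y$ be the space of symmetric endomorphisms of $y^\perp=T_yS$. The graphs $\{(Xw,w):w \in y^\perp\}$ with $X \in \Sym_y$ form a dense set of Lagrangian subspaces of $E_y$. Substituting $\ed x=X\ed y$ in a translation invariant $(n-1)$-form $\omega$ gives a multiple of $\sigma$:
\begin{displaymath}
\omega_y|_{\ed x=X\ed y}=:P_\omega(y,X)\,\sigma_y.
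\end{displaymath}
For $\omega \in \Omega^{k,n-k-1}$, the function $P_\omega(y,\cdot)$ is a linear combination of $k \times k$ minors. By (L2),
\begin{equation} \label{eq_ideal}
P_\omega(y,\cdot)=0 \iff \omega_y \text{ lies in the ideal generated by } \alpha_y,\ed\alpha_y.
\end{equation}

Extend each $u \in C^\infty(S)$ to a $1$-homogeneous function on $V \setminus \{0\}$. Let $\D u$ be its gradient and $\D^2u(y) \in \Sym_y$ the restriction of its Hessian. In terms of the spherical Hessian, $\D^2u=\nabla^2u+u\,\id$. We call a convex body $K$ {\it smooth} if $h_K \in C^\infty(S)$ and $\D^2h_K$ is positive definite. In this case $h_K+tu$ is the support function of a smooth body $K_t$ for small $|t|$, and $\nc(K)$ is parametrized, with its orientation, by $y \mapsto (\D h_K(y),y)$; see \cite[Section 2.5]{schneider_book}. The area measure induced by $\omega$ therefore satisfies
\begin{equation} \label{eq_density}
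\Phi(K,U)=\int_U P_\omega(y,\D^2h_K(y))\,\sigma.
\end{equation}

\begin{Lemma} \label{lemma_density}
If $\Phi(K,\cdot)=0$ for all smooth $K$, then $P_\omega=0$ and $\Phi=0$.
\end{Lemma}

\begin{proof}
Every positive definite $X \in \Sym_y$ equals $\D^2h_K(y)$ for some ellipsoid $K$, so the polynomial $P_\omega(y,\cdot)$ vanishes. As $\alpha$ and $\ed\alpha$ vanish on every normal cycle, \eqref{eq_ideal} gives $\Phi=0$.
\end{proof}

Thus $\Phi$ and its {\it density} $P_\Phi:=P_\omega$ determine each other.

\begin{Lemma} \label{lemma_exact}
Let $0 \leq k \leq n-1$, and let $\eta \in \Omega^{k,n-k-1}$ satisfy $\int_{\nc(K)}\eta=0$ for all smooth $K$. Then $\eta \equiv \ed\psi+\kappa$ with $\psi \in \Omega^{k,n-k-2}$ and $\kappa \in \Lambda^{n-1}V^*$. Here $\kappa=0$ if $k<n-1$, and $\psi=0$ if $k=n-1$.
\end{Lemma}

\begin{proof}
By (L1), there is $\xi \in \Omega^{k-1,n-k-1}$ with $\ed\eta+\ed\alpha \wedge \xi \equiv 0$. Replacing $\eta$ by $\eta+\alpha \wedge \xi$, as in \cite{rumin}, we may assume that $\ed\eta=\alpha \wedge \rho$ with $\rho$ translation invariant.

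For $u \in C^\infty(S)$, the flow of the vector field $Z:=(\D u,0)$ carries $\nc(K)$ to $\nc(K_t)$, and $\alpha(Z)=u$. The formulas of Cartan and Stokes give
\begin{displaymath}
0=\left.\frac{d}{dt}\right|_{t=0}\int_{\nc(K_t)}\eta=\int_{\nc(K)} i_Z\ed\eta=\int_{\nc(K)}u\rho.
\end{displaymath}
By Lemma \ref{lemma_density} and \eqref{eq_ideal}, at each point $\rho \equiv \ed\alpha \wedge \zeta$ for some $(m-2)$-form $\zeta$. Now $0=\ed(\alpha \wedge \rho) \equiv (\ed\alpha)^2 \wedge \zeta$, so $\zeta \equiv 0$ by (L1). Hence $\ed\eta=0$.

It follows that $\eta=\sum_{|I|=k}\ed x_I \wedge \eta_I$ with closed $(n-k-1)$-forms $\eta_I$ on $S$. They are constants if $k=n-1$ and exact if $0<k<n-1$. If $k=0$, then $\eta$ is exact because $\int_S\eta=0$.
\end{proof}

\section{Area measures with vanishing centroid}
\label{sec_centroid}

Fix $\Phi \in \Area_k$ with density $P$, and a smooth body $K$. The {\it linearization} of $\Phi$ at $K$ is the operator on $C^\infty(S)$ given by
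\begin{displaymath}
Tu:=\left.\frac{d}{dt}\right|_{t=0}P(\cdot,\D^2h_K+t\D^2u)=\tr(C\,\D^2u),
\end{displaymath}
where $C(y) \in \Sym_y$ is the gradient of $P(y,\cdot)$ at $\D^2h_K(y)$. Since $P(y,\cdot)$ is homogeneous of degree $k$,
\begin{equation} \label{eq_euler}
Th_K=k\,P(\cdot,\D^2h_K).
\end{equation}

\begin{Lemma} \label{lemma_adjoint}
The formal adjoint $T^*$ has the same second order part $\tr(C\nabla^2)$ as $T$. If $M^r\Phi=0$, then $T^*f=0$ for every homogeneous polynomial $f$ of degree $r$.
\end{Lemma}

\begin{proof}
For the first claim, integrate by parts twice. For the second, differentiate $\int_S f\,\ed\Phi(K_t)=0$ at $t=0$. This gives $\int_S f\,Tu\,\sigma=0$ for all $u \in C^\infty(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_moments}, part (1)]
Taking a point for $K'$ in \eqref{eq_delta} shows that $M^1 \circ \delta=0$. Conversely, suppose that $M^1\Phi=0$. For smooth $K$, put
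\begin{displaymath}
\phi(K):=\frac{1}{k+1}\int_S h_K\,\ed\Phi(K).
\end{displaymath}

Let $\omega \in \Omega^{k,n-k-1}$ induce $\Phi$. Lemma \ref{lemma_exact} applies to each $y_i\omega$ and gives $y_i\omega \equiv \ed\psi_i+\kappa_i$. Since $h_K(y)=\sum_i x_iy_i$ on $\nc(K)$, Stokes' theorem yields
\begin{displaymath}
(k+1)\phi(K)=-\int_{\nc(K)}\sum_i \ed x_i \wedge \psi_i+\int_K\sum_i \ed x_i \wedge \kappa_i.
\end{displaymath}
The right hand side extends $\phi$ to an element of $\Val^{sm}_{k+1}$.

Now fix a smooth $K$. Linear functions are annihilated by $\D^2$, hence by $T$. By Lemma \ref{lemma_adjoint}, they are also annihilated by $T^*$, and $T^*-T$ has order at most one. At any given point of $S$, the value and the spherical gradient of a linear function can be prescribed arbitrarily. Therefore $T^*=T$. Together with \eqref{eq_euler}, this gives
\begin{align*}
(k+1)\left.\frac{d}{dt}\right|_{t=0}\phi(K_t)&=\int_S u\,\ed\Phi(K)+\int_S h_K\,Tu\,\sigma\\
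&=\int_S u\,\ed\Phi(K)+\int_S u\,Th_K\,\sigma=(k+1)\int_S u\,\ed\Phi(K).
\end{align*}
Take $u=h_{K'}$ with $K'$ smooth and compare with \eqref{eq_delta}. Such functions span $C^\infty(S)$, so $\delta\phi(K)=\Phi(K)$. By Lemma \ref{lemma_density}, $\delta\phi=\Phi$.
\end{proof}

\section{Area measures with a vanishing higher moment}
\label{sec_higher}

\begin{proof}[Proof of Theorem \ref{thm_moments}, part (2)]
Suppose that $M^r\Phi=0$ with $r \geq 2$, and let $K$ be smooth. Given $y \in S$ and $w \in y^\perp$, consider
\begin{displaymath}
f(z):=\langle z,w\rangle^2\langle z,y\rangle^{r-2}.
\end{displaymath}
At $y$, both $f$ and $\nabla f$ vanish, while $\nabla^2f=2ww^T$. Lemma \ref{lemma_adjoint} gives
\begin{displaymath}
0=T^*f(y)=2\langle C(y)w,w\rangle.
\end{displaymath}
Hence $C=0$ and $T=0$. Since $k \geq 1$, equation \eqref{eq_euler} shows that $\Phi(K,\cdot)=0$. By Lemma \ref{lemma_density}, $\Phi=0$.
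\end{proof}

\section{Convolution and local additive kinematic formulas}
\label{sec_dual}

We first work at a single point $y \in S$. Let $F_y$ be the finite-dimensional space of all polynomials $P_\omega(y,\cdot)$ on $\Sym_y$. Let $\mathcal J_y$ be the space of $n$-forms at $y$ whose products with $\alpha$ and $\ed\alpha$ vanish. Under the perfect wedge pairing of $(n-1)$-forms with $n$-forms, $\mathcal J_y$ is the annihilator of the ideal in \eqref{eq_ideal}. Consequently the equation
\begin{displaymath}
\omega \wedge \tau=\langle \tau,P_\omega(y,\cdot)\rangle\,\sigma \wedge \vol
\end{displaymath}
identifies $\mathcal J_y$ with $F_y^*$. For $X \in \Sym_y$, let $e_X \in \mathcal J_y$ correspond to evaluation at $X$. These elements span $\mathcal J_y$, since a polynomial which vanishes everywhere is zero.

\begin{Lemma} \label{lemma_exp}
For all $X,Y \in \Sym_y$ we have $e_X * e_Y=e_{X+Y}$.
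\end{Lemma}

\begin{proof}
Let the $1$-forms $b_1,\ldots,b_n$ be the coordinates of $X\ed y$. Then
\begin{displaymath}
e_X=(\ed x_1-b_1) \wedge \ldots \wedge (\ed x_n-b_n).
\end{displaymath}
Indeed, when $\omega$ is multiplied by the right hand side, we may substitute $\ed x_i=b_i$ in $\omega$. This turns $\omega$ into $P_\omega(y,X)\sigma$, and $\sigma \wedge b_i=0$.

For $I \subset \{1,\ldots,n\}$ define the sign $\epsilon_I$ by $\ed x_{I^c} \wedge \ed x_I=\epsilon_I\vol$. Then $e_X=\sum_I(-1)^{|I|}\epsilon_I\,\ed x_{I^c} \wedge b_I$ and $*\ed x_{I^c}=\epsilon_I\ed x_I$. Hence
\begin{displaymath}
*_1e_X=\sum_I(-1)^{|I|+\binom{|I|}{2}}\ed x_I \wedge b_I=\prod_i(1-\ed x_i \wedge b_i)=\exp\Big(-\sum_i\ed x_i \wedge b_i\Big).
\end{displaymath}
The exponent is linear in $X$, and $2$-forms commute.
\end{proof}

Thus $\mathcal J_y$ is closed under $*$, and the product is commutative and associative with unit $e_0=\vol$. Its transpose is
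\begin{equation} \label{eq_coproduct}
\Delta:F_y \to F_y \otimes F_y, \qquad (\Delta p)(X,Y)=p(X+Y).
\end{equation}
In these terms, a smooth dual area measure is a smooth section $\tau$ of the bundle with fibres $F_y^*$, acting by
\begin{equation} \label{eq_pairing}
\langle L,\Phi\rangle=\int_S\langle\tau_y,P_\Phi(y,\cdot)\rangle\,\sigma.
\end{equation}
In \eqref{eq_density} and \eqref{eq_pairing}, $\sigma$ enters only as a measure. So this description of the convolution uses only the euclidean structure, and the product is independent of the orientation and $\mathrm O(V)$-equivariant. This proves the first sentence of Theorem \ref{thm_convolution}.

Now let $G$ be a transitive group. Fix $o \in S$ with stabilizer $H$, and put $F:=F_o$ and $s:=\int_S\sigma$. By Lemma \ref{lemma_density}, $\Phi$ is $G$-invariant if and only if $P_\Phi(gy,gXg^{-1})=P_\Phi(y,X)$ for all $g \in G$. Hence $\Phi \mapsto P_\Phi(o,\cdot)$ embeds $\Area^G$ into $F^H$. This map is onto: a form at $o$ representing $p \in F^H$ can be averaged over $H$ and then extended to a $G$-invariant form. We identify
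\begin{displaymath}
\Area^G=F^H,
\end{displaymath}
and denote by $\Pi:F \to F^H$ the averaging projection.

\begin{Proposition} \label{prop_kinematic}
On $F^H$ we have $A=s^{-1}(\Pi \otimes \Pi) \circ \Delta$, that is,
\begin{equation} \label{eq_kinematic}
(Ap)(X,Y)=\frac1s\int_H p(X+hYh^{-1})\,\ed h.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\Phi$ correspond to $p$. By Lemma \ref{lemma_density}, it suffices to evaluate \eqref{eq_A} on smooth bodies. Put $X_K(g):=\D^2h_{g^{-1}K}(o)=g^{-1}\D^2h_K(go)\,g$. Then \eqref{eq_density} reads
\begin{equation} \label{eq_lift}
\Phi(K,U)=s\int_G \mathbf 1_U(g_1o)\,p(X_K(g_1))\,\ed g_1.
\end{equation}
Support functions add under Minkowski addition, so
\begin{displaymath}
X_{K+gK'}(g_1)=X_K(g_1)+X_{K'}(g^{-1}g_1).
\end{displaymath}
With $g_2:=g^{-1}g_1$ as a new variable in place of $g$, the integral \eqref{eq_A} becomes
\begin{displaymath}
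s\int_G\int_G \mathbf 1_U(g_1o)\,\mathbf 1_{U'}(g_2o)\,(\Delta p)\big(X_K(g_1),X_{K'}(g_2)\big)\,\ed g_1\ed g_2.
\end{displaymath}
Substitute $g_ih_i$ for $g_i$ and average over $h_1,h_2 \in H$. This leaves the integral unchanged and replaces $\Delta p$ by $(\Pi \otimes \Pi)\Delta p$. Comparison with \eqref{eq_lift} in each factor proves the first formula. Since $p$ is $H$-invariant, one of the two averages can be omitted, which gives \eqref{eq_kinematic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_convolution}]
If $L$ is represented by $\tau$, put
\begin{displaymath}
\bar\tau:=\int_G(g^*\tau)_o\,\ed g \in (F^*)^H.
\end{displaymath}
For $p \in F^H=\Area^G$, equation \eqref{eq_pairing} says that $\langle q_GL,p\rangle=s\langle\bar\tau,p\rangle$. The map $\tau \mapsto \bar\tau$ is a bijection from the $G$-invariant elements of $\mathcal J$ to $(F^*)^H=(F^H)^*$. This proves the assertion about $q_G$.

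If $\tau_1$ or $\tau_2$ is invariant, then $\overline{\tau_1 * \tau_2}=\bar\tau_1 * \bar\tau_2$ by equivariance. Moreover $\bar\tau_i \circ \Pi=\bar\tau_i$. Proposition \ref{prop_kinematic} now gives
\begin{displaymath}
\langle q_GL_1 \otimes q_GL_2,Ap\rangle=s\langle\bar\tau_1 \otimes \bar\tau_2,\Delta p\rangle=s\langle\bar\tau_1 * \bar\tau_2,p\rangle=\langle q_G(L_1 * L_2),p\rangle. \qedhere
\end{displaymath}
\end{proof}

\begin{Remark} \label{rem_invariance}
Equation \eqref{eq_main} fails for general pairs. Let $f \in C^\infty(S)$ be non-zero with mean zero, and let $L$ be represented by $f\vol$. Then $q_GL=0$. On the other hand, $L * L$ is represented by $f^2\vol$, so it takes the value $\int_Sf^2\sigma>0$ on the invariant area measure with density $1$.
\end{Remark}

\section{The hermitian kinematic formulas}
\label{sec_hermitian}

Let $V=\C^n$ and $G=\U(n)$. Put
\begin{displaymath}
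\beta:=\langle iy,\ed x\rangle, \quad \gamma:=\langle iy,\ed y\rangle, \quad \theta_0:=\tfrac12\ed\gamma, \quad \theta_1:=\ed\beta,
\end{displaymath}
and let $\theta_2$ be the K\"ahler form of $V$. With $\omega_j$ the volume of the $j$-dimensional unit ball, set $c_{n,k,q}^{-1}:=q!(n-k+q)!(k-2q)!\,\omega_{2n-k}$. The area measures $B_{k,q}$ and $\Gamma_{k,q}$ are induced by
\begin{displaymath}
c_{n,k,q}\,\beta \wedge \theta_0^{n-k+q}\theta_1^{k-2q-1}\theta_2^q
\quad\text{and}\quad
\tfrac12c_{n,k,q}\,\gamma \wedge \theta_0^{n-k+q-1}\theta_1^{k-2q}\theta_2^q
\end{displaymath}
respectively, whenever the exponents are non-negative. Together they form a basis of $\Area^{\U(n)}$, and $\glob\Gamma_{k,q}=\mu_{k,q}$, where the hermitian intrinsic volumes $\mu_{k,q}$ form a basis of $\Val^{\U(n)}$ \cite{bernig_fu_hig,park,wannerer_module}.

Let $B$ and $\Gamma$ be the spans of the two families. The map $l_\Gamma$ sends $\mu_{k,q}$ to $\Gamma_{k,q}$ if the latter is defined, and to $0$ otherwise. The map $J$ is induced by $\beta \wedge \Theta \mapsto \gamma \wedge \Theta \mapsto -\beta \wedge \Theta$, where $\Theta$ runs over the monomials of degree $n-1$ in $\theta_0,\theta_1,\theta_2$. Explicitly,
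\begin{displaymath}
JB_{k,q}=\frac{2c_{n,k,q}}{c_{n,k-1,q}}\Gamma_{k-1,q}, \qquad J\Gamma_{k,q}=-\frac{c_{n,k,q}}{2c_{n,k+1,q}}B_{k+1,q}.
\end{displaymath}

Decompose $o^\perp=\R\,io \oplus W$ orthogonally, so that $H=\U(W)$. Write $X \in \Sym_o$ as
\begin{displaymath}
X=\begin{pmatrix}X_0&b^T\\ b&X'\end{pmatrix}, \qquad X_0 \in \R,\ b \in W.
\end{displaymath}
For a polynomial $p$ in $X'$, with differential $\ed p$, define
\begin{displaymath}
(Rp)(X):=X_0\,p(X')-\ed p_{X'}(bb^T).
\end{displaymath}

\begin{Lemma} \label{lemma_blocks}
The space $\Gamma \subset F^H$ consists precisely of the elements which depend only on $X'$. On this space, $J=-R$.
\end{Lemma}

\begin{proof}
The restriction of the K\"ahler form to $o^\perp$ has kernel $\R\,io$. On $E_o$, the forms $\theta_j$ therefore involve only the $W$-components $\ed x',\ed y'$ of $\ed x,\ed y$. The remaining components are $\beta$ and $\gamma$, and the substitution $\ed x=X\ed y$ reads
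\begin{displaymath}
\beta=X_0\gamma+b^T\ed y', \qquad \ed x'=b\gamma+X'\ed y'.
\end{displaymath}
In $\gamma \wedge \Theta$ the term $b\gamma$ drops out. So its density is a linear combination $p(X')$ of minors of $X'$.

If $X_0 \neq 0$, then $\ed x'=b\beta/X_0+(X'-bb^T/X_0)\ed y'$. In $\beta \wedge \Theta$ the first term drops out. After that $\Theta$ has top degree in $\ed y'$, so $\beta$ may be replaced by $X_0\gamma$. The density of $\beta \wedge \Theta$ is thus
\begin{displaymath}
X_0\,p(X'-bb^T/X_0)=(Rp)(X),
\end{displaymath}
because minors are affine along directions of rank one. By continuity, the density equals $Rp$ for $X_0=0$ as well. Hence $J=-R$ on $\Gamma$.

Every element of $F^H=\Gamma \oplus B$ is now of the form $p_1+Rp_2$ with $p_1,p_2 \in \Gamma$. If it depends only on $X'$, then $p_2$, being the coefficient of $X_0$, vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_hermitian}]
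Let $p \in \Gamma$. If $Y$ has blocks $Y_0,c,Y'$, then $Z:=X+hYh^{-1}$ has blocks
\begin{displaymath}
X_0+Y_0, \qquad b+hc, \qquad Z'=X'+hY'h^{-1}.
\end{displaymath}
By \eqref{eq_kinematic}, $Ap$ depends only on $X'$ and $Y'$, so $Ap \in \Gamma \otimes \Gamma$ by Lemma \ref{lemma_blocks}. Since $l_\Gamma \circ \glob=\id$ on $\Gamma$ and $(\glob \otimes \glob) \circ A=a \circ \glob$, the first formula follows.

Next, we expand
\begin{align*}
(Rp)(Z)={}&\big[X_0\,p(Z')-\ed p_{Z'}(bb^T)\big]+\big[Y_0\,p(Z')-\ed p_{Z'}(hcc^Th^{-1})\big]\\
&-\ed p_{Z'}\big(b(hc)^T+(hc)b^T\big).
\end{align*}
The two brackets result from applying $R$ to $p(Z')$ in the variables $X$ and $Y$ respectively. The substitution $h \mapsto -h$ in $\U(W)$ preserves $Z'$ and changes the sign of the last term, whose integral over $H$ is therefore zero. By \eqref{eq_kinematic},
\begin{displaymath}
A(Rp)=(R \otimes \id+\id \otimes R)Ap.
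\end{displaymath}
Given $\Phi \in B$, take $p:=J\Phi$. Then $Rp=-J^2\Phi=\Phi$, and since $R=-J$ on $\Gamma$, this is the second formula.
\end{proof}

\end{document}
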